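\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ui}{^{(i)}}
\newcommand{\ub}{^{\bullet}}
\newcommand{\Proj}{\mathsf{Proj}}
\DeclareMathOperator{\OPT}{OPT}

\title{Coordination by Projection:\\
Short Proofs for Matchings and Separable Convex Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the main bounds on \emph{coordination complexity}, the
number of bits that a fully informed coordinator must broadcast to steer $n$
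locally informed players to a good solution. Cummings, Ligett, Radhakrishnan,
Roth and Wu showed that, up to logarithmic factors, this number is $k$ for
many-to-one matchings with $k$ goods. They also showed that the upper bound
holds for linearly separable convex programs with $k$ coupling constraints.

Our upper bounds rest on one observation. Suppose that each player holds a
bounded convex set and plays its nearest point to a broadcast vector. Then the
coordinator can steer the sum of the plays as close as desired to any
attainable value. A single quadratic minimization produces the vector and bounds
its length, with no appeal to duality. Our lower bound is a direct exponential
moment calculation, and it improves the bound for a $\rho$ approximation from
$\Omega(k/\rho^4)$ to $\Omega(k/\rho^3)$.
\end{abstract}

\section{Introduction}

This paper concerns \emph{coordination complexity}, a measure introduced by
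Cummings, Ligett, Radhakrishnan, Roth and Wu~\cite{CLRRW16}. An optimization
problem is split among $n$ players, each of whom sees one piece of the input and
controls one piece of the output. A coordinator sees everything and may make one
public announcement. How short can the announcement be, if the players are to
produce a nearly optimal solution with no further communication?

The main result of~\cite{CLRRW16} answers this question for many-to-one
matchings with $k$ goods. A constant approximation needs $\Omega(k)$ bits, and
$O(k\log(nk))$ bits give a $1+o(1)$ approximation once the optimum is large
enough compared with $k$. The upper bound comes from a general theorem on
separable convex programs. Its proof regularizes the objective, invokes strong
duality, broadcasts rounded dual prices, and shows that the primal solution is
stable under the rounding. The lower bound passes through an
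information-theoretic lemma on an index problem and two reductions. Our purpose
is to prove these results with less.

\subsection{Our Results and Techniques}

Our protocol separates coordination from optimization. In a separable problem,
a player's action matters only through a short vector: the value she obtains and
the resources she uses. These vectors are added up across players. The
coordinator knows the sum $s$ produced by an optimal solution, so it is enough
for the players to reproduce $s$ approximately, in any way at all.

To do this, each player takes the convex hull $K_i$ of the vectors available to
her and selects the point of $K_i$ nearest to a broadcast vector $z$. A suitable
$z$ of polynomial length always exists (Lemma~\ref{lem:main}). Nearest-point
maps do not increase distances, so $z$ can be rounded to logarithmically many
bits per dimension. That is the whole protocol, and it has two applications.

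\begin{itemize}
\item For convex programs with $k$ coupling constraints, $O(k\log(nk/\delta))$
bits bring the objective and every constraint within an additive $\delta$
(Theorem~\ref{thm:convex}). The only further step is Jensen's inequality.

\item For matchings, $O(k\log n)$ bits give welfare at least
$\OPT-3\sqrt{(k+\ln(1/\beta))\OPT}$ with probability $1-\beta$
(Theorem~\ref{thm:matching}). The only further step is a Chernoff bound. The
guarantee in~\cite{CLRRW16} is a loss of
$O(\sqrt{k\OPT}\,\log(k/\beta))$ with $O(k\log(nk))$ bits.
\end{itemize}

For convex programs, \cite{CLRRW16} measures infeasibility by Euclidean
distance, and its bit count implicitly assumes that the optimal dual variables
are polynomially bounded. We recover that guarantee, with the assumption made
explicit, in Corollary~\ref{cor:distance}. Appendix~\ref{app:counter} shows that
it fails without some such assumption. Theorems~\ref{thm:convex}
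and~\ref{thm:matching} need none.

For the lower bound (Theorem~\ref{thm:lower}) we use many independent copies of
one small random instance. A fixed message is exponentially unlikely to do well
across the copies, so there must be many messages. This treats one-to-one and
many-to-one matchings together and saves a factor of $\rho$. We do not revisit
the results of~\cite{CLRRW16} on privacy, routing games or stable matchings.

\subsection{Related Work}

The model and the theorems we reprove are from~\cite{CLRRW16}. So are the
independent rounding used for matchings and the strong concavity step in
Corollary~\ref{cor:distance}. So is the idea, in the lower bound, of hiding each
player's useful good among goods that many players want; compare the hard
instances of Dobzinski, Nisan and Oren~\cite{DNO14}.

Describing an allocation by one number per resource has a separate history in
online allocation. Vee, Vassilvitskii and Shanmugasundaram~\cite{VVS10} obtain
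compact allocation plans from the dual variables of a strictly convex program.
Agrawal, Mirrokni and Zadimoghaddam~\cite{AMZ18} show, by analyzing an iterative
algorithm, that splitting each player among her neighbors in proportion to
suitable weights gives a nearly maximum fractional matching. Hathcock and
Ravi~\cite{HR25} reach the exact optimum by adding ranks, using matrix scaling
and the Dulmage--Mendelsohn decomposition. Cohen and Panigrahi~\cite{CP23}
handle general objectives by aiming at the load vector of an optimal solution,
as we do, with weights found by a Sinkhorn-like iteration. They later treat
general vector-valued options through convex programming duality~\cite{CP25}.
Our decoding rule is a projection, and its analysis uses no iterative process,
scaling theorem or duality theorem.

The geometric fact behind our protocol is known in qualitative form. Bauschke,
Moffat and Wang~\cite{BMW13} deduce from the Br\'ezis--Haraux
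theorem~\cite{BH76} that the range of an average of projections has the same
closure and relative interior as the corresponding average of the sets.
Lemma~\ref{lem:main} is the statement about closures, for bounded sets, with a
bound on the length of the preimage. We prove it from scratch by the classical
quadratic penalty method. This amounts to perturbing the sum of the projections
by a small multiple of the identity, a standard device in that literature. Our
contribution is to observe that this elementary lemma yields the coordination
theorems.

\section{Preliminaries}

We use the model of~\cite{CLRRW16}. An instance is a tuple
$D=(D^{(1)},\dots,D^{(n)})$, and player $i$ sees only $D\ui$. The size parameters
$n$ and $k$ are public. In a \emph{coordination protocol} $(\sigma,\pi)$, the
coordinator broadcasts a string $\sigma(D)$ and player $i$ takes the action
$\pi(D\ui,\sigma(D))$. Either function may be randomized. The
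\emph{coordination complexity} of the protocol is the greatest length of
$\sigma(D)$. The protocol is a \emph{$\rho$ approximation} if its expected
objective value is at least $\OPT/\rho$ on every instance.

Our protocols use no shared randomness, and the players need not know their own
indices. Theorem~\ref{thm:lower} holds even if they have both.

\paragraph{Bipartite Matching.}
There are $k$ goods, and good $j$ has an integer supply $b_j$. Player $i$ knows
the set $N(i)$ of goods adjacent to her, and requests one of them or nothing. If
good $j$ receives $X_j$ requests, the \emph{welfare} is
$\sum_j\min\{X_j,b_j\}$. Its largest possible value, $\OPT$, is the size of a
maximum many-to-one matching. The one-to-one problem has all $b_j=1$.

\paragraph{Notation.}
The Euclidean norm is $\|\cdot\|$, and $e_j$ is the $j$-th coordinate vector.
For $y\in\RR^k$ and $T\subseteq[k]$, let $y(T)=\sum_{j\in T}y_j$. For a nonempty
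closed convex set $K$, let $P_K(z)$ be the point of $K$ nearest to $z$. We use
two textbook facts (see~\cite{BC17} and~\cite{MU05}).

\begin{fact}\label{fact:proj}
A point $y\in K$ equals $P_K(z)$ if and only if $\langle z-y,u-y\rangle\le0$ for
all $u\in K$. Moreover, $\|P_K(z)-P_K(z')\|\le\|z-z'\|$ for all $z,z'$.
\end{fact}

\begin{fact}[Chernoff bound]\label{fact:chernoff}
If $Z$ is a sum of independent $\{0,1\}$-valued random variables and $a>0$, then
$\Pr\big[Z<\EE Z-\sqrt{2a\,\EE Z}\,\big]\le e^{-a}$.
\end{fact}

\section{A Lower Bound for Bipartite Matchings}

In this section we show that a $\rho$ approximation needs
$\Omega(k/\rho^3)-O(1)$ bits, whatever the common supply $b$. The case $b=1$,
$n=k$ is the one-to-one problem, so the theorem covers both matching lower
bounds in~\cite[Section~3]{CLRRW16}.

\begin{theorem}\label{thm:lower}
Consider instances with $k$ goods, each of supply $b\ge1$, and $n\ge bk$
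players. For $\rho\ge1$, every $\rho$ approximation has coordination complexity
\[
\ell\ \ge\ \frac{1}{2\rho}\left\lfloor\frac{k}{56\rho^2}\right\rfloor-1 .
\]
\end{theorem}

\paragraph{Random Instance.}
Let $q=\lceil6\rho\rceil$ and $t=\lfloor k/(q^2+q)\rfloor$. Form $t$ disjoint
groups, each with $q^2+q$ goods and $q^2$ teams of $b$ players. Leftover players
and goods are isolated. Independently in each group, put the goods in a
uniformly random order $w_1,\dots,w_{q^2+q}$. Every player of team $r$ is
adjacent to the \emph{common} goods $w_1,\dots,w_q$ and to the team's \emph{own}
good $w_{q+r}$. Giving each team its own good shows that $\OPT=bq^2t$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix all the coins of the protocol. For a string $m$, let $Y_g(m)\in[0,1]$ be the
fraction of players in group $g$ who would request their own good on hearing
$m$, and let $Y(m)=\sum_gY_g(m)$. For fixed $m$, the variables $Y_g(m)$ are
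independent. Given a player's set of $q+1$ neighbors, her own good is uniformly
distributed in that set, so $\EE Y_g(m)\le1/q$. Since $e^y\le1+2y$ on $[0,1]$,
we get $\EE e^{Y(m)}\le(1+2/q)^t\le e^{2t/q}$.

The actual message $\sigma$ is one of fewer than $2^{\ell+1}$ strings. By
Jensen's inequality,
\[
\EE Y(\sigma)\ \le\ \ln\EE e^{Y(\sigma)}\ \le\ \ln\sum_m\EE e^{Y(m)}
\ \le\ \ell+1+2t/q .
\]
The common goods contribute at most $bqt$ to the welfare, and the other goods at
most $bq^2Y(\sigma)$. Averaging over the coins and dividing by $bq^2$, the
approximation guarantee gives $t/\rho\le\ell+1+3t/q$. Hence
$\ell+1\ge t/(2\rho)$. Finally, $q\le7\rho$, so $q^2+q\le56\rho^2$.
\end{proof}

\section{A Projection Protocol for Linearly Separable Convex Programs}

We now turn to the upper bounds, for the following class of problems.

\begin{definition}[\cite{CLRRW16}]\label{def:program}
In a \emph{linearly separable convex program}, the data of player $i$ are a
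compact convex subset $\cF\ui$ of a Euclidean unit ball, a concave
$1$-Lipschitz function $v\ui\colon\cF\ui\to\RR$ with $v\ui(0)=0$, and convex
functions $c_1\ui,\dots,c_k\ui\colon\cF\ui\to[0,1]$. Her action is a point
$x\ui\in\cF\ui$. Write $\cF=\prod_i\cF\ui$, $v(x)=\sum_iv\ui(x\ui)$ and
$c_j(x)=\sum_ic_j\ui(x\ui)$. The program is
\[
\max_{x\in\cF}\ v(x)\qquad\text{subject to}\qquad c_j(x)\le b_j\quad(j=1,\dots,k).
\]
The $k$ inequalities are the \emph{coupling constraints}. The program is assumed
to have an optimal solution, whose value is $\OPT$.
\end{definition}

We first show how to steer a sum of vectors to a target. We then apply this to
convex programs and to matchings.

\subsection{Coordination through Projection}

Throughout this subsection, player $i$ holds a nonempty closed convex subset
$K_i$ of the unit ball of $\RR^d$, and $P_i=P_{K_i}$. The coordinator has a
\emph{target} $s\in K_1+\dots+K_n$.

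\begin{lemma}\label{lem:main}
For every $\eps>0$ there is a $z\in\RR^d$ with $\|z\|\le n/\eps$ and
$\|s-\sum_iP_i(z)\|\le\eps$.
\end{lemma}

\begin{proof}
Let $y$ minimize
\[
\Phi(y)=\sum_i\|y_i\|^2+\frac{n}{\eps^2}\Big\|s-\sum_iy_i\Big\|^2
\]
over the compact set $K_1\times\dots\times K_n$, and put
$z=\frac{n}{\eps^2}(s-\sum_iy_i)$. An exact decomposition of $s$ has
$\Phi\le n$, so $\|s-\sum_iy_i\|\le\eps$ and $\|z\|\le n/\eps$. The gradient of
$\Phi$ in $y_i$ is $2(y_i-z)$, so minimality gives
$\langle z-y_i,u-y_i\rangle\le0$ for all $u\in K_i$. By Fact~\ref{fact:proj},
$y_i=P_i(z)$.
\end{proof}

To make the message finite, let $\delta\in(0,1]$, and fix in advance a maximal
set $Q$ of points in the ball of radius $2n/\delta$ whose pairwise distances are
at least $\delta/(2n)$. This set does not depend on the instance.

\begin{center}
\fbox{\parbox{0.9\textwidth}{
\textbf{Protocol $\Proj(\delta)$}\\[2pt]
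\textbf{Encoding:} broadcast the index of a point $\hat z\in Q$ that minimizes
$\|s-\sum_iP_i(\hat z)\|$.\\
\textbf{Decoding:} player $i$ computes $P_i(\hat z)$.}}
\end{center}

\begin{lemma}\label{lem:protocol}
$\Proj(\delta)$ broadcasts at most $\lceil2d\log_2(3n/\delta)\rceil$ bits, and
$\|s-\sum_iP_i(\hat z)\|\le\delta$.
\end{lemma}

\begin{proof}
The open balls of radius $\delta/(4n)$ around the points of $Q$ are disjoint, so
comparing volumes gives $|Q|\le(1+8n^2/\delta^2)^d\le(3n/\delta)^{2d}$. Take $z$
from Lemma~\ref{lem:main} with $\eps=\delta/2$. By maximality, some point of $Q$
is within $\delta/(2n)$ of $z$. By Fact~\ref{fact:proj}, replacing $z$ by that
point moves $\sum_iP_i(z)$ by at most $\delta/2$.
\end{proof}

\subsection{Near-Feasibility and Near-Optimality}

For a convex program we treat the objective as one more coordinate, on the same
footing as the constraints. Of the conditions in Definition~\ref{def:program},
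the next proof uses only convexity and the bounds $|v\ui|\le1$ and
$|c_j\ui|\le1$.

\begin{theorem}\label{thm:convex}
For every $\delta\in(0,1]$ there is a deterministic protocol with coordination
complexity $O(k\log(2nk/\delta))$ such that, for any $x^*\in\cF$ chosen by the
coordinator, the players choose $\hat x\in\cF$ with
\[
v(\hat x)\ge v(x^*)-\delta\qquad\text{and}\qquad
c_j(\hat x)\le c_j(x^*)+\delta\quad(j=1,\dots,k).
\]
In particular, if $x^*$ is optimal, then $v(\hat x)\ge\OPT-\delta$ and
$c_j(\hat x)\le b_j+\delta$ for all $j$.
\end{theorem}

\begin{proof}
Let $R=\sqrt{k+1}$. The map $\phi_i=(-v\ui,c_1\ui,\dots,c_k\ui)/R$ sends
$\cF\ui$ into the unit ball of $\RR^{k+1}$. Let $K_i$ be the closed convex hull
of its image, and run $\Proj(\delta/(2R))$ with target
$s=\sum_i\phi_i(x^{*(i)})$.

Player $i$ picks a finite convex combination $\sum_r\theta_r\phi_i(u_r)$, with
$u_r\in\cF\ui$, that is within $\delta/(2nR)$ of $P_i(\hat z)$. She plays
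$\hat x\ui=\sum_r\theta_ru_r\in\cF\ui$. Each coordinate of $\phi_i$ is convex, so
$\phi_i(\hat x\ui)\le\sum_r\theta_r\phi_i(u_r)$ coordinatewise. Summing over $i$
and using Lemma~\ref{lem:protocol}, each coordinate of
$\sum_i\phi_i(\hat x\ui)$ exceeds that of $s$ by at most $\delta/R$. Multiplying
by $R$ gives the claim.
\end{proof}

The theorem in~\cite[Section~4.2]{CLRRW16} has two parameters $\eta,\eps$. It
promises, with $O(k\log(nk/\eta\eps))$ bits, a point $\hat x$ of value at least
$\OPT-n(\eps+\eta)$ within distance $\eps$ of $\cF$. As stated, this follows from
Theorem~\ref{thm:convex} with $\delta=\eps$. The argument given there aims at
more, namely distance $\eps$ from the optimum of the \emph{regularized program},
which has the same constraints and the objective
$v_\eta(x)=v(x)-\frac\eta2\|x\|^2$. That optimum satisfies the coupling
constraints too. The bit count there presupposes an optimal dual vector of size
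polynomial in $nk/\eta\eps$. Under this hypothesis the stronger conclusion also
follows from Theorem~\ref{thm:convex}.

\begin{corollary}\label{cor:distance}
Fix $\eta,\eps\in(0,1]$ and $\Lambda\ge0$. Suppose that the regularized program
has an optimal solution $x\ub$ that maximizes
$\cL(x)=v_\eta(x)-\sum_j\lambda_jc_j(x)$ over $\cF$, for some $\lambda\ge0$ with
$\sum_j\lambda_j\le\Lambda$. Then $O(k\log(2nk(1+\Lambda)/\eta\eps))$ bits
coordinate the players on an $\hat x\in\cF$ with
\[
\|\hat x-x\ub\|\le\eps\qquad\text{and}\qquad v(\hat x)\ge\OPT-n(\eps+\eta).
\]
\end{corollary}

\begin{proof}
Let $\delta=\eta\eps^2/(2+2\Lambda)$. Apply Theorem~\ref{thm:convex} with
accuracy $\delta/2$ and $x^*=x\ub$ to the objective $v_\eta/2$, whose summands
are concave with values in $[-1,1]$. Then
$v_\eta(\hat x)\ge v_\eta(x\ub)-\delta$ and $c_j(\hat x)\le c_j(x\ub)+\delta$.
Since $\cL$ is $\eta$-strongly concave and is maximized at $x\ub$,
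\[
\tfrac\eta2\|\hat x-x\ub\|^2\le\cL(x\ub)-\cL(\hat x)\le(1+\Lambda)\delta
=\tfrac\eta2\eps^2 .
\]
Also $v(\hat x)\ge v_\eta(\hat x)\ge v_\eta(x\ub)-\delta\ge\OPT-\eta n/2-\delta$,
because $\|x\|^2\le n$ on $\cF$.
\end{proof}

\begin{remark}
If some $x^\circ\in\cF$ has slack at least $\gamma\in(0,1]$ in every coupling
constraint, the players can be made exactly feasible. For $\eps\in(0,1]$, let
$\tau=\eps/(3n)$ and let $x^*$ be optimal. Apply Theorem~\ref{thm:convex} to the
point $(1-\tau)x^*+\tau x^\circ$ with $\delta=\tau\gamma$. The result is
feasible, and its value is at least $\OPT-2n\tau-\delta\ge\OPT-\eps$.
\end{remark}

\subsection{The Upper Bound for Many-to-One Matchings}

For matchings we apply $\Proj$ directly. The points of $K_i$ will be player
$i$'s lotteries over her requests.

\begin{theorem}\label{thm:matching}
There is a protocol for many-to-one matchings with coordination complexity at
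most $\lceil2k\log_2(3n)\rceil$ such that, for every $\beta\in(0,1)$, with
probability at least $1-\beta$ the welfare is at least
\[
\OPT-3\sqrt{(k+\ln(1/\beta))\OPT}.
\]
The expected welfare is at least $\OPT-3\sqrt{(k+1)\OPT}$.
\end{theorem}

\begin{proof}
Let $K_i\subseteq\RR^k$ be the convex hull of $0$ and $\{e_j:j\in N(i)\}$. Fix a
maximum matching, and let $s_j\le b_j$ be the number of players it assigns to
good $j$. Then $s\in K_1+\dots+K_n$ and $s([k])=\OPT$. Run $\Proj(1)$ with target
$s$. Independently of the others, player $i$ requests each good $j$ with
probability $P_i(\hat z)_j$, and requests nothing with the remaining
probability.

Let $X_j$ be the number of requests for $j$, and let $\mu=\EE X$. By
Lemma~\ref{lem:protocol}, $\|\mu-s\|\le1$, so $|\mu(T)-s(T)|\le\sqrt k$ for every
$T\subseteq[k]$. We may assume $\OPT\ge k$, since otherwise both bounds are
trivial. Then $\mu(T)\le2\OPT$.

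Put $a=k+\ln(1/\beta)$. Each $X(T)$ is a sum of independent indicators, one per
player. By Fact~\ref{fact:chernoff} and a union bound, with probability at least
$1-2^ke^{-a}\ge1-\beta$ every $T$ satisfies
\[
s(T)-X(T)\ \le\ \sqrt k+2\sqrt{a\OPT}\ \le\ 3\sqrt{a\OPT}.
\]
For $T=\{j:X_j<s_j\}$, the welfare is at least
$\sum_j\min\{X_j,s_j\}=\OPT-(s(T)-X(T))$. This proves the first bound.

If $\Delta$ is $\OPT$ minus the welfare, the first bound says that
$\Pr[\Delta^2>9(k+u)\OPT]\le e^{-u}$ for all $u>0$. Integrating gives
$(\EE\Delta)^2\le\EE\Delta^2\le9(k+1)\OPT$.
\end{proof}

Since $\sqrt{k+\ln(1/\beta)}=O(\sqrt k\log(2k/\beta))$, this implies the matching
theorem of~\cite[Section~4.3]{CLRRW16}. It gives a $1+o(1)$ approximation
whenever $\OPT/k\to\infty$.

\begin{thebibliography}{CLRRW16}

\bibitem[AMZ18]{AMZ18}
S.~Agrawal, V.~Mirrokni, and M.~Zadimoghaddam.
Proportional allocation: Simple, distributed, and diverse matching with high
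entropy. In \emph{ICML}, 2018.

\bibitem[BC17]{BC17}
H.~H. Bauschke and P.~L. Combettes.
\emph{Convex Analysis and Monotone Operator Theory in Hilbert Spaces}.
Springer, second edition, 2017.

\bibitem[BH76]{BH76}
H.~Br\'ezis and A.~Haraux.
Image d'une somme d'op\'erateurs monotones et applications.
\emph{Israel Journal of Mathematics}, 23, 1976.

\bibitem[BMW13]{BMW13}
H.~H. Bauschke, S.~M. Moffat, and X.~Wang.
Near equality, near convexity, sums of maximally monotone operators, and
averages of firmly nonexpansive mappings.
\emph{Mathematical Programming}, 139, 2013. arXiv:1105.0029.

\bibitem[CLRRW16]{CLRRW16}
R.~Cummings, K.~Ligett, J.~Radhakrishnan, A.~Roth, and Z.~S. Wu.
Coordination complexity: Small information coordinating large populations.
In \emph{ITCS}, 2016. Section numbers refer to arXiv:1508.03735.

\bibitem[CP23]{CP23}
I.~R. Cohen and D.~Panigrahi.
A general framework for learning-augmented online allocation.
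In \emph{ICALP}, 2023. arXiv:2305.18861.

\bibitem[CP25]{CP25}
I.~R. Cohen and D.~Panigrahi.
A learning-augmented approach to online allocation problems.
In \emph{NeurIPS}, 2025.

\bibitem[DNO14]{DNO14}
S.~Dobzinski, N.~Nisan, and S.~Oren.
Economic efficiency requires interaction.
In \emph{STOC}, 2014. arXiv:1311.4721.

\bibitem[HR25]{HR25}
D.~Hathcock and R.~Ravi.
Perfect fractional matchings in bipartite graphs via proportional allocations.
arXiv:2510.01107, 2025.

\bibitem[MU05]{MU05}
M.~Mitzenmacher and E.~Upfal.
\emph{Probability and Computing}. Cambridge University Press, 2005.

\bibitem[VVS10]{VVS10}
E.~Vee, S.~Vassilvitskii, and J.~Shanmugasundaram.
Optimal online assignment with forecasts. In \emph{EC}, 2010.

\end{thebibliography}

\appendix

\section{The Distance Guarantee Needs a Hypothesis}\label{app:counter}

Nothing above depends on this appendix. It shows that the hypothesis of
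Corollary~\ref{cor:distance} cannot simply be dropped, either for our protocol
or for the (also deterministic) protocol of~\cite{CLRRW16}.

\begin{proposition}
Let $k=1$, $b_1=1$ and $\eps=\eta=0.01$. Suppose that, on every linearly
separable convex program with $n+1$ players, a deterministic protocol produces
an $\hat x\in\cF$ that has value at least $\OPT-(n+1)(\eps+\eta)$ and lies within
distance $\eps$ of a point of $\cF$ satisfying the coupling constraint. Then its
coordination complexity $\ell$ is at least $0.3n-1$.
\end{proposition}

\begin{proof}
Say that a player has \emph{type} $\alpha$ if her set is $[0,1]$, her value is
$x$, and her constraint function is $\alpha x$. For each type, tabulate the
actions of players $1,\dots,n$ of that type on every message of length at most
$\ell$. These tables lie in a cube of finite dimension. So among the types
$(100n)^{-1},(100n)^{-2},\dots$ there are two, $\alpha'<\alpha$, whose tables
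differ by at most $0.01$ in every entry. Note that $\alpha'\le\alpha/(100n)$.

For $H\subseteq[n]$, give the players in $H$ type $\alpha'$ and the other players
in $[n]$ type $\alpha$. Player $n+1$ has the single action $0$, at which her
constraint function equals $1-\alpha'|H|$. We omit her coordinate from now on.
The indicator vector $\mathbf 1_H$ is feasible, so $\OPT\ge|H|$. Every feasible
$x$ has $x\ui\le\alpha'n/\alpha\le0.01$ for $i\notin H$. Hence
$\hat x\ui\le0.02$ for $i\notin H$, while $\sum_i\hat x\ui\ge|H|-0.04n$. It
follows that $\|\hat x-\mathbf 1_H\|_1\le0.08n$.

Thus $\mathbf 1_H$ is within $\ell_1$ distance $0.09n$ of the vector of actions
that players of type $\alpha$ would take on the same message. That vector depends
only on the message. So two sets $H$ with the same message differ in at most
$0.18n$ elements, and one message serves at most
$\sum_{r\le0.18n}\binom nr\le2^{0.7n}$ sets. Therefore $2^{\ell+1}\ge2^{0.3n}$.
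\end{proof}

\end{document}
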